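\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Strong competition in heterogeneous media]{Strong competition in heterogeneous media: existence of fronts without frequency condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-species competition--diffusion system on the line. In every periodic medium, we prove that the two extinction states are connected by a pulsating front once the competition is strong enough, whether or not stable coexistence states exist. In non-periodic media we obtain a transition front. We also show that stability of both extinction states is not sufficient, and that the result is false in higher dimensions. This proves all parts of a conjecture of Girardin.
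\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{G}, Girardin considered the system
\[
\left\{\begin{aligned}
\partial_tu_1&=\partial_{xx}u_1+u_1f_1(u_1,x)-ku_1u_2\\
\partial_tu_2&=d\,\partial_{xx}u_2+u_2f_2(u_2,x)-\alpha ku_1u_2
\end{aligned}\right.\qquad(\mathcal G_k)
\]
with growth rates of logistic type, $L$-periodic in $x$. He proved that a pulsating front connects the two extinction states when $k$ is large, provided
\[
L<\pi\left(\frac1{\sqrt{M_1}}+\sqrt{\frac d{M_2}}\right),\qquad M_i=\max_xf_i(0,x).\qquad(\mathcal H_{freq})
\]
This extends to periodic media the bistable waves of Gardner \cite{Ga} and Kan-on \cite{K}. The role of $(\mathcal H_{freq})$ is to make every periodic coexistence state unstable, as the theorem of Fang and Zhao \cite{FZ} requires. Girardin conjectured that neither $(\mathcal H_{freq})$ nor the absence of stable periodic coexistence states is necessary, and that for some parameters no front exists.

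The later existence results known to us stay in the same regime. Du, Li and Wu \cite{DLW} treat general periodic coefficients under the assumption that no periodic coexistence state is stable, and they restate the conjecture. Ding, Huang and Yu \cite{DHY} treat rapidly varying media. The speed of the fronts is studied in \cite{GN,DL}. On the other hand, Girardin and Zilio \cite{GZ} found media with a stable periodic coexistence state for all large $k$, and left open the existence of fronts in them. For scalar equations, stable intermediate states can split a front into a terrace \cite{DGM,GR}, and Zlato\v s \cite{Z} built a periodic bistable equation with no front.

Can such a splitting occur under strong competition? We show that in one dimension it cannot, in any medium. In the periodic case we also allow variable diffusion and competition rates and sign-changing growth rates. For $(\mathcal G_k)$ we can drop periodicity altogether, which is the long-term goal mentioned in \cite{G}.

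The heuristic is as follows. In the limit $k=+\infty$, the function $\alpha u_1-du_2$ solves a scalar equation \cite{DD,GN} and its number of sign changes cannot increase. A front with one interface is thus unable to create the patches of a segregated state. Zero-number arguments of this kind underlie \cite{DGM}, but they are not available for the system. We replace them by a comparison with two constant states of size $1/k$.

Section 1 contains the hypotheses and the statements. Section 2 deals with periodic media, Section 3 with general media, and Section 4 with nonexistence.

\section{Preliminaries and main results}

Throughout, $i\in\{1,2\}$ and $j=3-i$. We study
\[
r_i(x)\partial_tu_i=\partial_x\big(d_i(x)\partial_xu_i\big)+u_if_i(u_i,x)-k\omega_i(x)u_1u_2,\qquad x\in\R,\qquad(\mathcal P_k)
\]
which contains $(\mathcal G_k)$. The medium is \emph{periodic} if all coefficients are $L$-periodic in $x$. As in \cite{G}, $f_i[u]$ stands for $f_i(u,x)$ viewed as a function of $x$.

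\subsection{Preliminaries}

\subsubsection{Hypotheses}
\begin{itemize}
\item[$(\mathcal H_1)$] The functions $r_i,d_i,\omega_i$ have positive infima, and $r_i,d_i,d_i',\omega_i$ are bounded and uniformly H\"older continuous. On each strip $[0,a]\times\R$, $f_i$ is bounded, uniformly Lipschitz in $u$ and uniformly H\"older in $x$.
\item[$(\mathcal H_2)$] $\inf f_i[0]>0$.
\item[$(\mathcal H_3)$] $\inf(f_i[u]-f_i[v])>0$ for all constants $0\le u<v$, and $f_i[a_i]\le0$ for some $a_i>0$.
\end{itemize}
For the periodic system $(\mathcal G_k)$, these are the hypotheses of \cite{G} other than $(\mathcal H_{freq})$, with slightly less regularity. We fix $\Lambda\ge1$ such that
\[
\Lambda^{-1}\le d_i,\omega_i\le\Lambda,\qquad f_i[0]\ge\Lambda^{-1},\qquad|f_i|\le\Lambda\ \text{ on }[0,a_i]\times\R,
\]
and a common Lipschitz constant $\ell$ of the $f_i$ with respect to $u\in[0,a_i]$.

Each species alone has a unique bounded stationary solution $\tilde u_i$ with positive infimum (Lemma \ref{lem:scalar}). The \emph{extinction states} are $E_1=(\tilde u_1,0)$ and $E_2=(0,\tilde u_2)$.

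\subsubsection{Conventions}
We write $u\preceq v$ if $u_1\le v_1$ and $u_2\ge v_2$, and $u\prec v$ if both inequalities are strict. Unless stated otherwise, all pairs lie in the order interval $[E_2,E_1]$. Set
\[
F_i(x,u)=u_if_i(u_i,x)-k\omega_iu_1u_2,\qquad(\cN u)_i=(d_iu_i')'+F_i(x,u).
\]
A \emph{steady state} is a solution of $\cN u=0$ on $\R$. A \emph{subsolution} satisfies $r\partial_tu\preceq\cN u$, where $r=\operatorname{diag}(r_1,r_2)$; corners of the appropriate sign are allowed. The comparison principle holds for $\preceq$. In particular, the solution issued from a stationary subsolution is nondecreasing in time and converges locally uniformly to a steady state. We denote by $\Gamma$ a Lipschitz constant of the $F_i$ in each variable $u_1\in[0,a_1]$, $u_2\in[0,a_2]$.

\subsubsection{Fronts}
In a periodic medium, a \emph{pulsating front} is a classical solution $u(t,x)=\varphi(x-ct,x)$ with $c\in\R$, where $\varphi(\xi,x)$ is continuous, periodic in $x$, nonincreasing in $\xi$ for $\preceq$, and tends uniformly to $E_1(x)$ as $\xi\to-\infty$ and to $E_2(x)$ as $\xi\to+\infty$. This is the notion used in \cite{G}.

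In any medium, a \emph{transition front} \cite{BH} is an entire solution $u$ for which there is a function $X$ such that, uniformly in $t$,
\[
u(t,x)-E_1(x)\to0\ \text{ as }x-X(t)\to-\infty,\qquad u(t,x)-E_2(x)\to0\ \text{ as }x-X(t)\to+\infty.
\]
A pulsating front is a transition front with $X(t)=ct$.

\subsection{Main results}

\begin{thm}\label{thm:per}
Assume that the medium is periodic and satisfies $(\mathcal H_1)$ and $(\mathcal H_3)$.
\begin{enumerate}
\item If $(\mathcal H_2)$ holds, then $(\mathcal P_k)$ admits a pulsating front for every $k>C(\Lambda)\,\ell$, where $C(\Lambda)$ depends only on $\Lambda$.
\item If $(\mathcal H_2)$ is replaced by the negativity of the periodic principal eigenvalues of both operators $-\partial_x(d_i\partial_x)-f_i[0]$, then $(\mathcal P_k)$ admits a pulsating front for every large $k$.
\end{enumerate}
\end{thm}

\begin{rem*}
The threshold in (1) does not depend on the period. The condition in (2) is necessary and sufficient for the existence of positive periodic states $\tilde u_1,\tilde u_2$ \cite{BHR}. So a front exists for large $k$ whenever there are two extinction states to connect.
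\end{rem*}

\begin{thm}\label{thm:gen}
Let $d,\alpha>0$ and let $f_1,f_2$ satisfy $(\mathcal H_1)$--$(\mathcal H_3)$, with no periodicity assumption. For every large $k$, $(\mathcal G_k)$ admits a transition front which is monotone in time (possibly stationary).
\end{thm}

The next two results show that neither the size of $k$ nor the dimension can be left free.

\begin{thm}\label{thm:non}
For all $L,d,\alpha,k>0$, there are smooth positive $L$-periodic functions $\mu_i,\nu_i$ such that, with $f_i(u,x)=\mu_i(x)-\nu_i(x)u$:
\begin{enumerate}
\item $f_1[0]<k\tilde u_2$ and $f_2[0]<\alpha k\tilde u_1$ on $\R$, so that $E_1$ and $E_2$ are linearly stable;
\item $(\mathcal G_k)$ has no transition front, and hence no pulsating front.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dim}
Let $N\ge2$. There are smooth positive periodic functions $\mu_1,\mu_2$ such that, for every large $k$, the system
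\[
\partial_tu_i=\Delta u_i+\mu_i(x_2)u_i(1-u_i)-ku_1u_2,\qquad x\in\R^N,
\]
has no transition front in the direction $e_1$ (replace $x-X(t)$ by $x_1-X(t)$ in the definition).
\end{thm}

\begin{cor}
The conjecture of \cite{G} is true.
\end{cor}

\begin{proof}
By Theorem \ref{thm:per}, $(\mathcal H_{freq})$ is not necessary. By \cite[Theorem 1.3]{GZ}, for $L$ large there are smooth positive $L$-periodic $\mu_1,\mu_2$ such that $(\mathcal G_k)$ with $f_i=\mu_i(x)(1-u)$ has a linearly stable periodic coexistence state for all large $k$. By Theorem \ref{thm:per}, it also has a pulsating front for all large $k$. The nonexistence part of the conjecture is Theorem \ref{thm:non}.
\end{proof}

\subsection{Further preliminaries}

We assume $(\mathcal H_1)$--$(\mathcal H_3)$. For any sequence $(x_n)$, the coefficients translated by $x_n$ converge locally uniformly, along a subsequence, to a \emph{limit medium} satisfying the same hypotheses with the same constants. By Schauder estimates, translated solutions converge to solutions in that medium.

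\subsubsection{Extinction states}
The following fact is standard.

\begin{lem}\label{lem:scalar}
The equation $r_i\partial_tv=(d_iv')'+vf_i(v,x)$ has exactly one bounded entire solution $\tilde u_i$ with positive infimum. It is stationary, satisfies $(2\Lambda\ell)^{-1}\le\tilde u_i\le a_i$, and lies above every bounded nonnegative stationary subsolution.
\end{lem}

\begin{proof}
The constant $(2\Lambda\ell)^{-1}$ is a subsolution. The solution issued from a constant $a\ge a_i$ decreases to a stationary solution, which lies above all stationary subsolutions bounded by $a$. It remains to prove uniqueness. Suppose that $v,V$ are two such entire solutions and $\lambda=\sup v/V>1$. After translating and passing to a limit medium, the supremum is attained. At that point $\lambda V-v$ has a minimum, and yet $(r_i\partial_t-\partial_xd_i\partial_x)(\lambda V-v)=v\,(f_i[V]-f_i[\lambda V])>0$, which is impossible.
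\end{proof}

By uniqueness, $\tilde u_i$ is periodic if the medium is, and its translates converge to the corresponding states of the limit media.

\subsubsection{Two constant barriers}
Replacing $u$ by $ku$ turns $k$ into $1$ and $\ell$ into $\eps=\ell/k$, and leaves $\Lambda$ unchanged. \emph{Until the end of Section 2 we use this normalization, and we assume that $\eps$ is smaller than finitely many positive constants depending only on $\Lambda$.} Put
\[
\theta=\frac1{4\Lambda^2},\qquad P_1=(\theta^{-1},\theta),\qquad P_2=(\theta,\theta^{-1}).
\]
Then $E_2\prec P_2\prec P_1\prec E_1$, and
\begin{gather}
f_i(u_i,x)-\omega_iu_j\ge\frac1{4\Lambda}\quad\text{if }u_i\le\frac1{2\Lambda\eps}\text{ and }u_j\le\theta,\label{eq:grow}\\
f_i(u_i,x)-\omega_iu_j\le-3\Lambda\quad\text{if }u_j\ge\theta^{-1}.\label{eq:decay}
\end{gather}
Hence $P_1$ is a strict subsolution and $P_2$ is a strict supersolution. A point at which $u\prec P_2$ is called a \emph{$2$-dominated point} of $u$. Having no such point is preserved under pointwise limits.

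\begin{lem}\label{lem:basin}
An entire solution with $u\preceq P_2$ equals $E_2$. An entire solution with $u\succeq P_1$ equals $E_1$.
\end{lem}

\begin{proof}
In the first case, \eqref{eq:decay} and the maximum principle give $u_1\equiv0$, and then $u_2=\tilde u_2$ by Lemma \ref{lem:scalar}. The second case is symmetric.
\end{proof}

\subsubsection{Elementary estimates}
\begin{lem}\label{lem:ode}
\begin{enumerate}
\item If $H>0$, $v\ge0$ and $(d_iv')'\le Hv$ on $\R$, then $|v'|\le\sqrt{\Lambda^3H}\,v$.
\item No positive function satisfies $(d_iv')'\le-v/(4\Lambda)$ on an interval of length $7\Lambda$.
\item Let $\cN q=0$ and $q_i\ge B\ge2\Lambda^2$ on $[y-\rho,y+\rho]$, and let $q_j(y)\ge\theta$. Then, for one choice of sign, $q_j(y\pm s)\ge\theta^2Bs^2$ for all $s\in[0,\rho]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After adding a small constant we may assume $v>0$. The function $\sigma=d_iv'/v$ satisfies $\sigma'\le H-\sigma^2/\Lambda$. If $|\sigma|>\sqrt{\Lambda H}$ at some point, then $\sigma$ blows up on one side of that point.

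(2) This is Sturm's comparison theorem, since $\Lambda\pi^2/(7\Lambda)^2<1/(4\Lambda)$.

(3) We have $(d_jq_j')'\ge Bq_j/(2\Lambda)$ on the interval. Choose the sign so that $\pm q_j'(y)\ge0$. On that side $q_j\ge\theta$, and we integrate twice.
\end{proof}

\section{Existence of pulsating fronts}

We first describe the steady states with no $2$-dominated point and show that, apart from $E_1$, they cannot be approached from below. We then build approximate fronts which have no $2$-dominated point behind their interface. Periodicity is not used in the first two subsections.

\subsection{Steady states with no $2$-dominated point}

\begin{prop}\label{prop:class}
There is $K=K(\Lambda)$ such that a steady state $q$ with no $2$-dominated point is equal to $E_1$, is equal to $(0,0)$, or satisfies $K^{-1}\le q_1,q_2\le K$ on $\R$.
\end{prop}

In the last case we say that $q$ is \emph{balanced}.

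\begin{proof}
All constants below depend only on $\Lambda$.

\emph{Step 1: $q_2\le K_2$.} Let $B=\sup q_2$ and assume $B>2/\theta$. Passing to a limit medium, we may assume $q_2(0)=B$. From $(d_2q_2')'\ge-\Lambda B$ we get $q_2\ge B/2$ on $[-1/\Lambda,1/\Lambda]$. Since $0$ is not $2$-dominated, $q_1(0)\ge\theta$. By Lemma \ref{lem:ode}(3), up to a reflection, $q_1(s)\ge\theta^2Bs^2/2$ on $[0,1/\Lambda]$. On this interval,
\[
(d_2q_2')'(s)\ge\frac{\theta^2B^2s^2}{4\Lambda}-\Lambda B.
\]
Two integrations give $0\ge q_2(1/\Lambda)-B\ge cB^2-B/2$ with $c>0$, which bounds $B$.

\emph{Step 2: $q=E_1$ or $q_1\le K_1$.} By Step 1 and Lemma \ref{lem:ode}(1), $|q_1'|\le Cq_1$. By Step 1 and Lemma \ref{lem:ode}(3), there is $B_0\ge\theta^{-1}$ such that $q_2(y)<\theta$ whenever $q_1\ge B_0$ on $[y-1,y+1]$. Put $K_1=B_0e^{C(4\Lambda+1)}$.

Suppose that $q_1(y)=K_1$ for some $y$. On $[y-4\Lambda,y+4\Lambda]$ we then have $q_2<\theta$ and $0<q_1\le K_1e^{4C\Lambda}\le(2\Lambda\eps)^{-1}$. By \eqref{eq:grow}, this contradicts Lemma \ref{lem:ode}(2). So either $q_1<K_1$ on $\R$, or $q_1>K_1$ on $\R$. In the second case $q\succeq P_1$, so $q=E_1$.

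\emph{Step 3: lower bounds.} Assume $q_1\le K_1$. Lemma \ref{lem:ode}(1) gives $|q_i'|\le C'q_i$ for both $i$. If $q\ne(0,0)$, some $q_i$ is therefore positive on $\R$. By \eqref{eq:grow} and Lemma \ref{lem:ode}(2), every interval of length $7\Lambda$ contains a point where $q_j>\theta$. Hence $q_j\ge\theta e^{-7\Lambda C'}$. In particular $q_j>0$, so the same bound holds for $q_i$.
\end{proof}

\subsection{Isolation of the small steady states}

In \cite{G}, a small coexistence state is shown to be unstable by using the state itself as a test function. We use a localized form of this idea.

\begin{prop}\label{prop:isol}
Let $q$ be $(0,0)$ or a balanced steady state. There is $\delta>0$ with the following property. If $w\preceq q$ is a $C^2$ stationary subsolution on $\R$ and $|w(y)-q(y)|\le\delta$ for some $y$, then $w=q$.
\end{prop}

\begin{proof}
The functions $v_1=q_1-w_1$ and $v_2=w_2-q_2$ are nonnegative. As $F_i$ is nonincreasing in $u_j$, they satisfy $(d_iv_i')'\le\Gamma v_i$. By Lemma \ref{lem:ode}(1), each $v_i$ is either positive or identically zero. Moreover, for any fixed $R$, both are as small as we wish on $I=(y,y+R)$ if $\delta$ is small.

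If $q=(0,0)$, then $w_1=0$. Taking $R=7\Lambda$, \eqref{eq:grow} and Lemma \ref{lem:ode}(2) give $w_2=0$.

If $q$ is balanced, let $z_i=v_i/q_i$, and take $\delta$ so small that $z_i\le1/2$ on $I$. Multiply the inequality for $w_i$ by $q_i$, the equation for $q_i$ by $w_i$, and subtract. This gives, on $I$,
\begin{equation}\label{eq:z}
-(d_iq_i^2z_i')'\ge q_iw_i\,(\omega_iq_jz_j-\eps q_iz_i)\ge cz_j-C\eps z_i.
\end{equation}
Here and below, the positive constants $c,C,c',C'$ depend only on $\Lambda$. Let $S(x)=\sin(\pi(x-y)/R)$, and let $\phi_i$ solve $-(d_iq_i^2\phi_i')'=S$ in $I$ with $\phi_i=0$ on $\partial I$. With $p=d_iq_i^2$, the Green function of this problem is
\[
\int_y^{\min(x,x')}\frac1p\ \int_{\max(x,x')}^{y+R}\frac1p\ \Big/\int_I\frac1p.
\]
It is comparable to the one for $p=1$, so $c'R^2S\le\phi_i\le C'R^2S$. Multiply \eqref{eq:z} by $\phi_i$, integrate by parts and sum over $i$. The boundary terms have a favorable sign because $z_i\ge0$, and we obtain
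\[
\int_I(z_1+z_2)S\ge R^2(cc'-CC'\eps)\int_I(z_1+z_2)S.
\]
For $\eps\le cc'/(2CC')$ and $R^2>2/(cc')$, this forces $z_1=z_2=0$ on $I$. Hence $w=q$.
\end{proof}

\subsection{A recursion with slowly varying speed}

The medium is now periodic. The construction below combines the recursion of Weinberger \cite{W} with the idea, used by Fang and Zhao \cite{FZ}, of letting the speed depend slowly on the position.

Fix a smooth nonincreasing function $\chi$, equal to a constant $\chi_0>2\Gamma$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. Fix $\bar\rho$ such that $\bar\rho Lr_i\ge d_i+|d_i'|+2\Gamma$. For small $\eta>0$, let $\rho_\eta(x)=\min(\bar\rho,\eta e^{\eta x^+})$ and consider the forced system
\begin{equation}\label{eq:forced}
\rho_\eta(x)\,r\,\partial_tu=\cN u+\chi(x)(E_1-u).
\end{equation}
It satisfies the comparison principle and leaves $[E_2,E_1]$ invariant.

\begin{lem}\label{lem:rec}
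There are a solution $u^\eta$ of \eqref{eq:forced} on $[0,+\infty)\times\R$, nondecreasing in time, and a number $b_\eta\ge1$ such that $\phi^\eta=u^\eta(0,\cdot)$ satisfies
\[
u^\eta(1,\cdot+L)=\phi^\eta,\qquad\{x\ge1:\phi^\eta(x)\preceq P_2\}=[b_\eta,+\infty).
\]
\end{lem}

\begin{proof}
Let $\phi^0=E_2$. Given $\phi^n$, let $u^n$ solve \eqref{eq:forced} with initial datum $\phi^n$, and put $\phi^{n+1}=u^n(1,\cdot+L)$.

Each $\phi^n$ is a stationary subsolution of \eqref{eq:forced}. Indeed, this holds for $n=0$. If it holds for $n$, then $u^n$ is nondecreasing in time, so $u^n(1,\cdot)$ is a stationary subsolution. So is its translate, because $\chi(\cdot+L)\le\chi$ and $E_1-u\succeq0$.

The recursion preserves the order and $\phi^1\succeq\phi^0$. By Schauder estimates, $\phi^n$ and $u^n$ increase to limits $\phi^\eta$ and $u^\eta$, where $u^\eta$ is a nondecreasing solution with $u^\eta(1,\cdot+L)=\phi^\eta$.

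Next we show that the set in the statement is nonempty. Let $Y\ge1$ be such that $\rho_\eta=\bar\rho$ on $[Y,+\infty)$. On this half-line, $z=(u^n_1,\tilde u_2-u^n_2)$ satisfies
\[
\bar\rho r_i\partial_tz_i-(d_iz_i')'\le\Gamma(z_1+z_2).
\]
With $a=\max\tilde u_1+\max\tilde u_2$, the pair with both components equal to $ae^{-(x-Y-Lt)}$ is a supersolution of this cooperative linear system. By induction, both components of $\phi^n-E_2$ are bounded in absolute value by $ae^{-(x-Y)}$ for $x\ge Y$. So $\phi^\eta\prec P_2$ near $+\infty$.

Finally, suppose that $\phi^\eta(x_0)\preceq P_2$ for some $x_0\ge1$. We prove by induction that $\phi^n\preceq P_2$ on $[x_0,+\infty)$. This holds for $n=0$. Assume it for $n$. For $t\in[0,1]$,
\[
u^n(t,x_0+L)\preceq u^n(1,x_0+L)=\phi^{n+1}(x_0)\preceq\phi^\eta(x_0)\preceq P_2.
\]
The forcing vanishes on $[x_0+L,+\infty)$, so comparison with $P_2$ gives $u^n(1,\cdot)\preceq P_2$ there. This is the claim for $n+1$. Hence $\phi^\eta\preceq P_2$ on $[x_0,+\infty)$.
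\end{proof}

We record how a stationary front fits the definition of Section 1. Let $W$ be a steady state with $W(\cdot+L)\preceq W$, $W-E_1\to0$ at $-\infty$ and $W-E_2\to0$ at $+\infty$. Define $\varphi(\xi,x)=W(\xi)$ for $\xi\in x+L\Z$, and interpolate affinely in $\xi$. Then $\varphi$ is the profile of a pulsating front with $c=0$.

\begin{prop}\label{prop:alt}
Either there is a pulsating front with $c\ge0$, or there is $\Phi$ such that
\[
\cN\Phi+\chi(E_1-\Phi)=0,\qquad\Phi(\cdot+L)\preceq\Phi,\qquad\Phi\preceq P_2\ \text{ near }+\infty.
\]
\end{prop}

\begin{proof}
Take a sequence $\eta\to0$ along which $b_\eta$ is bounded or tends to $+\infty$. Put $y_\eta=0$ in the first case and $y_\eta=L\lfloor b_\eta/L\rfloor$ in the second. Let
\[
T_\eta=1/\rho_\eta(y_\eta)\ge1/\bar\rho,\qquad v^\eta(t,x)=u^\eta(t/T_\eta,x+y_\eta).
\]
Then $v^\eta(T_\eta,\cdot+L)=v^\eta(0,\cdot)$. Moreover $v^\eta$ solves \eqref{eq:forced} with $\chi$ replaced by $\chi(\cdot+y_\eta)$ and $\rho_\eta$ replaced by $\rho_\eta(\cdot+y_\eta)/\rho_\eta(y_\eta)$. This ratio tends to $1$ in $W^{1,\infty}_{loc}$, since $|(\log\rho_\eta)'|\le\eta$.

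Schauder estimates at time $T_\eta$ give local H\"older bounds on the second derivatives of $v^\eta(0,\cdot)$. So, along a subsequence, $T_\eta\to T\in(0,+\infty]$ and $v^\eta\to v$ in $C^{1,2}_{loc}([0,+\infty)\times\R)$, with $v$ nondecreasing in time. Let $\phi=v(0,\cdot)$. If $T<+\infty$, then $v(T,\cdot+L)=\phi$. If $T=+\infty$, then $v(t,\cdot+L)\preceq\phi$ for all $t$, so the stationary solution $W=v(+\infty,\cdot)$ satisfies
\begin{equation}\label{eq:W}
W(\cdot+L)\preceq\phi\preceq W.
\end{equation}

\emph{Case 1: $b_\eta$ is bounded.} Then $T=+\infty$ and $\phi\preceq P_2$ near $+\infty$. By \eqref{eq:W}, we can take $\Phi=W$.

\emph{Case 2: $b_\eta\to+\infty$.} Then $v$ solves the unforced system. By Lemma \ref{lem:rec}, $\phi\preceq P_2$ on $[L,+\infty)$, and $\phi$ has no $2$-dominated point in $(-\infty,0)$. If $T<+\infty$, then $v$ extends to an entire solution with $v(t+T,x+L)=v(t,x)$, and we put $w=\phi$. If $T=+\infty$, we put $w=W$.

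In both situations $w$ is a stationary subsolution, $w(\cdot+L)\preceq w$, $w\succeq\phi$, and $w\preceq P_2$ near $+\infty$. The monotone limits $q^\pm=\lim_nw(\cdot\pm nL)$ are periodic steady states; when $T<+\infty$, they are the limits of $v$ as $t\to\mp\infty$. By Lemma \ref{lem:basin}, $q^+=E_2$.

Since $q^-\succeq\phi$ and $q^-$ is periodic, $q^-$ has no $2$-dominated point. Suppose $q^-\ne E_1$. By Proposition \ref{prop:class}, $q^-$ is $(0,0)$ or balanced. As $w\preceq q^-$ and $w-q^-\to0$ at $-\infty$, Proposition \ref{prop:isol} gives $w=q^-$. Then $q^-=q^+=E_2$, which is absurd. So $q^-=E_1$.

If $T=+\infty$, $W$ is a stationary front. If $T<+\infty$, then $c=L/T$ and $\varphi(\xi,x)=v((x-\xi)/c,x)$ define a pulsating front.
\end{proof}

\subsection{Proof of Theorem \ref{thm:per}}

(1) Suppose that there is no pulsating front, and let $\Phi$ be given by Proposition \ref{prop:alt}. The hypotheses are invariant under exchanging the species and reversing $x$. So, with $\check\chi(x)=\chi(-x)$, there is also $\Psi$ such that
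\[
\cN\Psi+\check\chi(E_2-\Psi)=0,\qquad\Psi(\cdot+L)\preceq\Psi,\qquad\Psi\succeq P_1\ \text{ near }-\infty.
\]
We claim that $\Psi\preceq\Phi$. Let $z=(\Psi_1-\Phi_1,\Phi_2-\Psi_2)$. Since $E_1-\Phi\succeq\Psi-\Phi$ and $\Psi-E_2\succeq\Psi-\Phi$, subtracting the equations gives
\[
-(d_iz_i')'+(\chi+\check\chi)z_i\le\Gamma(|z_i|+z_j^+).
\]
Suppose that $\zeta=\max_i\sup z_i>0$. For some $i$ there are points $x_n$ with $z_i(x_n)\to\zeta$, $z_i'(x_n)\to0$ and $\limsup z_i''(x_n)\le0$. As $\chi+\check\chi\ge\chi_0$, we get $\chi_0\zeta\le2\Gamma\zeta$, a contradiction. This proves the claim.

Now $\Psi$ is a subsolution and $\Phi$ is a supersolution of the unforced system. The solution issued from $\Psi$ increases to a steady state $W$ with $\Psi\preceq W\preceq\Phi$ and $W(\cdot+L)\preceq W$. By Lemma \ref{lem:basin}, $W-E_1\to0$ at $-\infty$ and $W-E_2\to0$ at $+\infty$. So $W$ is a stationary front, contrary to our assumption.

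The only restriction used is $\ell/k=\eps\le\eps_0(\Lambda)$, so (1) is proved.

(2) We return to the original scale. The positive periodic states $\tilde u_i$ exist, because small multiples of the principal eigenfunctions are subsolutions. Write $u_i=\tilde u_iv_i$ and multiply the $i$-th equation by $\tilde u_i$. Then $v$ solves a system of the form $(\mathcal P_k)$ with coefficients
\[
r_i\tilde u_i^2,\qquad d_i\tilde u_i^2,\qquad\omega_i\tilde u_i\tilde u_1\tilde u_2,\qquad\tilde u_i^2\big(f_i(\tilde u_iv,x)-f_i(\tilde u_i,x)\big).
\]
They satisfy $(\mathcal H_1)$--$(\mathcal H_3)$ with $a_i=1$, so (1) applies. \qed

\section{Existence of transition fronts}

We now prove Theorem \ref{thm:gen}. We work with $(\mathcal G_k)$ in the original scale, so $P_1$ and $P_2$ are divided by $k$.

Without periodicity, a barrier against species 1 may lie to the left of a barrier against species 2, and it can no longer be translated to restore the order. For this reason we begin with a topological argument.

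\subsection{Pinned interfaces}

\begin{prop}\label{prop:pin}
For every large $k$ there is $R>0$ with the following property. For each $n\ge1$, there are $y\in[-n,n]$ and a Lipschitz continuous $\Psi\in[E_2,E_1]$ such that $\cN\Psi=0$ on $\R\setminus\{y\}$,
\[
\Psi\succeq P_1\ \text{ on }(-\infty,y-R],\qquad\Psi\preceq P_2\ \text{ on }[y+R,+\infty),
\]
and one of the following holds:
\begin{itemize}
\item[(a)] $\Psi$ is a steady state;
\item[(b)] $y=-n$ and $\Psi$ is a subsolution;
\item[(c)] $y=n$ and $\Psi$ is a supersolution.
\end{itemize}
\end{prop}

\begin{proof}
In the variables $U_1=\alpha u_1$ and $U_2=du_2$, the stationary system reads
\[
-U_i''=g_i(U_i,x)-\kappa U_1U_2,
\]
where $\kappa=k/d$, $g_1(U,x)=Uf_1(U/\alpha,x)$ and $g_2(U,x)=d^{-1}Uf_2(U/d,x)$. Choose $\mu\in(0,1)$ and $\bar p,H>1$ such that $g_i(U,\cdot)\ge\mu U$ for $0\le U\le\mu$, $g_i(\bar p,\cdot)\le-\mu$, and $g_i$ is $H$-Lipschitz in $U\in[0,\bar p+1]$. Put $\bar\eps=\mu^2/(4H)$ and
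\[
\underline p(s)=\tfrac\mu2\big(1-\cos(\sqrt\mu\,s)\big)\ \text{ for }|s|\le\pi/\sqrt\mu,\qquad\underline p(s)=\mu\ \text{ otherwise}.
\]
Then $\underline p\in C^{1,1}$ and $\underline p''+\mu\underline p\ge\mu^2/2$.

In the rest of the proof, $(i,j)=(1,2)$ for $s<0$ and $(i,j)=(2,1)$ for $s>0$. We look for $U_i(y+s)=p(s)+m(s)$ and $U_j(y+s)=m(s)$.

Let $\mathcal K$ be the convex set of triples $(\hat p,\hat m,\hat y)$, where $\hat p,\hat m$ are continuous, $\underline p\le\hat p\le\bar p$, $0\le\hat m\le\bar\eps$ and $|\hat y|\le n$. Given such a triple, let $p$ and then $m$ be the bounded solutions of
\begin{gather*}
-p''+Hp=H\hat p+g_i(\hat p+\hat m,\hat y+s)-g_j(\hat m,\hat y+s)\quad(s\ne0),\qquad p(0)=0,\\
-m''+(1+\kappa\hat p+\kappa\hat m)m=\hat m+g_j(\hat m,\hat y+s)+\min_\pm|p'(0^\pm)|\,\delta_0,
\end{gather*}
where $\delta_0$ is the Dirac mass. Let $J=|p'(0^-)|-|p'(0^+)|$, and let $y$ be the point of $[-n,n]$ closest to $\hat y-J$.

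We check that $(p,m,y)\in\mathcal K$. The first right-hand side differs by at most $2H\bar\eps=\mu^2/2$ from $H\hat p+g_i(\hat p,\hat y+s)$, which is nondecreasing in $\hat p$. By comparison, $\underline p\le p\le\bar p$. Also $|p'|$ is bounded independently of $k$ and $n$. So the second right-hand side lies between $0$ and $C+C\delta_0$, with $C$ independent of $k$ and $n$. Fix a function $\bar m$ with values in $[\bar\eps/2,\bar\eps]$, piecewise smooth with a single corner at $0$, constant outside a compact set, and such that $-\bar m''\ge C+C\delta_0$ near $0$. Since $\underline p$ has a positive lower bound away from $0$, $\bar m$ is a supersolution for $\kappa$ large. Thus $0\le m\le\bar\eps$.

The map just defined is continuous and compact for locally uniform convergence. By the Schauder--Tychonoff theorem it has a fixed point. The corresponding pair $U$ solves the system away from $y$, and the jumps of its derivatives at $y$ are
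\[
[U_1']=\max(J,0),\qquad[U_2']=\max(-J,0).
\]
Moreover, either $J=0$, or $J>0$ and $y=-n$, or $J<0$ and $y=n$. These are the cases (a), (b), (c) for $\Psi=(U_1/\alpha,U_2/d)$.

Both corners are convex, so each $\Psi_i$ is a subsolution of the scalar equation, and $\Psi\in[E_2,E_1]$ by Lemma \ref{lem:scalar}. Finally, $U_i(y+s)\ge\mu$ for $|s|\ge\pi/\sqrt\mu$, while $\Psi_j\le a_j$. Apply Lemma \ref{lem:ode}(3) to $k\Psi$ with $B=k\mu/\max(\alpha,d)$ and with $\rho$ so large that $\theta^2B\rho^2>k\max(a_1,a_2)$. It gives $k\Psi_j(y+s)<\theta$ for $|s|\ge R:=\pi/\sqrt\mu+\rho$. There we also have $k\Psi_i\ge B\ge\theta^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Fix $k$ large. If case (a) ever occurs, then $\Psi$ is a stationary transition front by Lemma \ref{lem:basin} applied in limit media. Otherwise, by symmetry, we may assume that case (b) occurs for infinitely many $n$. Call the corresponding subsolutions $\Psi^n$, and let $u^n$ be the solution issued from $\Psi^n$. It is nondecreasing in time. The $\Psi^n$ are uniformly Lipschitz and satisfy uniform Schauder estimates away from their corners. So the $u^n$ are uniformly H\"older continuous, and satisfy uniform Schauder estimates up to $t=0$ away from the corners.

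\emph{Step 1: the interface.} If $x_0\ge-n+R$ and $u^n(t,x_0)\preceq P_2$, then $u^n(t,\cdot)\preceq P_2$ on $[x_0,+\infty)$. This follows from time monotonicity and comparison with $P_2$ on $[0,t]\times[x_0,+\infty)$.

There is also $V>0$, independent of $n$, $t$ and $x_0$, such that $u^n(t,\cdot)\preceq P_2$ on $[x_0,+\infty)$ implies $u^n(t+1,\cdot)\preceq P_2$ on $[x_0+V,+\infty)$. Otherwise, in a limit medium, we would find a solution which is $\preceq P_2$ on $\R$ at time $0$ and is not $\prec P_2$ at some point at time $1$. This is impossible, as $P_2$ is a strict supersolution. Hence
\[
X_n(t)=\min\{x\ge-n+R:u^n(t,x)\preceq P_2\}
\]
is finite and nondecreasing, with $X_n(0)=-n+R$ and $X_n(t+1)\le X_n(t)+V$.

If some $X_n$ is bounded, then $u^n(+\infty,\cdot)$ is a stationary front, again by Lemma \ref{lem:basin}. Otherwise, for large $n$ there are integers $t_n$ with $|X_n(t_n)|\le V$, and necessarily $t_n\to+\infty$. Along a subsequence, $u^n(t_n+\cdot,\cdot)$ converges to a nondecreasing entire solution $u$, and $X_n(t_n+\lfloor t\rfloor)\to X(t)$ for every $t$. We have $0\le X(t+1)-X(t)\le V$. Moreover $u(t,x)\preceq P_2$ for $x\ge X(t)+V$, and $u$ has no $2$-dominated point in $\{x<X(t)\}$.

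\emph{Step 2: bounded width.} Let $|x_m-X(\tau_m)|\to+\infty$. Along a subsequence, $u(\tau_m+\cdot,x_m+\cdot)$ converges to an entire solution $v$ in a limit medium, whose extinction states we still denote by $E_1,E_2$. If $x_m-X(\tau_m)\to+\infty$, then $v\preceq P_2$, so $v=E_2$. It remains to prove that $v=E_1$ when $x_m-X(\tau_m)\to-\infty$.

In that case $v$ has no $2$-dominated point, and neither has the steady state $q=v(-\infty,\cdot)$. If $q=E_1$, then $v=E_1$ by monotonicity. Suppose $q\ne E_1$. Then $q$ is $(0,0)$ or balanced. Take $\delta$ as in Proposition \ref{prop:isol}, with $\delta<|E_2(0)-q(0)|$.

By a diagonal extraction, there are $n_m$ and $s_m>0$ such that $x_m+n_m\to+\infty$ and $u^{n_m}(s_m,x_m+\cdot)\to q$ locally uniformly. By Lemma \ref{lem:basin}, $u^{n_m}(0,x_m)=\Psi^{n_m}(x_m)\to E_2(0)$. So for large $m$ there is $s_m'\in(0,s_m)$ with
\[
|u^{n_m}(s_m',x_m)-q(0)|=\delta.
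\]
A subsequence of $u^{n_m}(s_m',x_m+\cdot)$ converges in $C^2_{loc}$ to some $w$. By time monotonicity, $w$ is a stationary subsolution and $w\preceq q$. But $|w(0)-q(0)|=\delta$, which contradicts Proposition \ref{prop:isol}. Hence $u$ is a transition front. \qed

\section{Nonexistence of fronts}

\subsection{A criterion}

In both examples we construct subsolutions with the following properties. They equal $E_2$ outside a ball of fixed radius, whose center moves to the right (in the direction $e_1$) at a constant speed $\gamma>0$ and may start arbitrarily far to the left. They are uniformly $\prec E_1$, and their first component has a positive lower bound at the center.

If a transition front exists, such a subsolution can be placed below it at time $0$. By comparison, $X(t)\ge\gamma t-C$ for $t\ge0$. If the construction also works with the species exchanged and the direction reversed, then $X(t)\le-\gamma t+C$ as well. So no transition front exists.

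\subsection{Proof of Theorem \ref{thm:non}}

We may rescale $t$, $x$, $u_1$ and $u_2$. It therefore suffices to give, for each $d$, one periodic example of the form
\begin{equation}\label{eq:ex}
\partial_tu_i=D_iu_i''+u_i(p_j-\nu_iu_i)-ku_1u_2,\qquad D_i=\eps d_i,\quad(d_1,d_2)=(1,d),
\end{equation}
for some $\eps,k>0$. The idea is to make both extinction states neutrally stable but nonlinearly unstable at $k=1$, and then to increase $k$ slightly.

\subsubsection{The medium}
Let $\langle\cdot\rangle$ denote the mean over a period. Let $s(x)=A\sin x$, with $A$ so large that
\begin{equation}\label{eq:A}
\langle s'^2\cosh3s\rangle>\max(d,d^{-1})\,\langle s'^2\cosh s\rangle.
\end{equation}
Put
\[
p_1=e^s,\qquad p_2=e^{-s},\qquad\nu_i=\frac{1+D_ip_i''}{p_i^2}.
\]
For small $\eps$ we have $\nu_i>0$, and $\tilde u_i=p_i$ because $p_1p_2=1$. Thus $f_i[0]=\tilde u_j$, and assertion (1) holds for every $k>1$. Linear stability follows since the linearizations at $E_1$ and $E_2$ are triangular, as in \cite[Proposition 2.1]{G}.

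With $u=(a,p_2-b)$ and $h=p_1+2D_2p_2''/p_2$, system \eqref{eq:ex} becomes
\begin{align}
\partial_ta&=D_1a''+a\big(kb-\nu_1a-(k-1)p_2\big),\label{eq:a}\\
\partial_tb&=D_2b''-hb+kp_2a+b(\nu_2b-ka).\label{eq:b}
\end{align}
It is cooperative for $a\ge0$ and $b\le p_2$. Let $\psi=p_2^2+2D_2p_2p_2'^2-\eps^{3/2}$. Direct computation gives
\[
\beta:=p_2+D_2\psi''-h\psi=\eps^{3/2}p_1+O(\eps^2).
\]
Using $\langle p_1''/p_1^2\rangle=2\langle s'^2e^{-s}\rangle$ and $s(x+\pi)=-s(x)$, we also find
\[
g:=\langle\psi-\nu_1\rangle=2\eps\big\langle s'^2(d_2\cosh3s-d_1\cosh s)\big\rangle-\eps^{3/2}.
\]
By \eqref{eq:A}, we can fix $\eps$ so small that $\psi$, $\beta$ and $g$ are positive, and so are their analogues with the species exchanged. Let $\zeta$ be a periodic solution of $D_1\zeta''=g-(\psi-\nu_1)$.

\subsubsection{The subsolution}
For small $\sigma>0$ and any $x_0\in\R$, put $k=1+\sigma^3$ and
\[
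w=\frac\sigma{\cosh\big(\sigma(x-x_0-\sigma^2t)\big)},\qquad a=w+\zeta w^2-\sigma^3,\qquad b=\psi\,(w-2\sigma^3).
\]
Then $0<w\le\sigma$, $|w'|\le\sigma w$, $w''=\sigma^2w-2w^3$ and $|\partial_tw|\le\sigma^3w$. The constants in the $O(\cdot)$ terms below do not depend on $\sigma$ or $x_0$.

Where $a>0$, we have $a\le2w$ and
\begin{align*}
D_1a''-\partial_ta&=D_1\sigma^2w+(g-\psi+\nu_1)w^2+O(\sigma w^2+\sigma^3w),\\
a\big(kb-\nu_1a-(k-1)p_2\big)&=(\psi-\nu_1)w^2+O(\sigma w^2+\sigma^3w).
\end{align*}
The sum is $D_1\sigma^2w+gw^2+O(\sigma w^2+\sigma^3w)$, which is positive for small $\sigma$.

Where $b>0$, we have $w>2\sigma^3$. The right-hand side of \eqref{eq:b} minus $\partial_tb$ equals
\[
(\beta-p_2)(w-2\sigma^3)+p_2(w-\sigma^3)+O(\sigma w)=\beta\,(w-2\sigma^3)+p_2\sigma^3+O(\sigma w).
\]
This is at least $\min(\beta,p_2/2)\,w+O(\sigma w)$, which is positive for small $\sigma$.

The system is cooperative, and $0$ is a subsolution of each equation when the other unknown is nonnegative. Hence $(a^+,p_2-b^+)$ is a subsolution of \eqref{eq:ex}. It has all the properties required by the criterion, with $\gamma=\sigma^2$. For $\sigma$ small enough the same holds with the species exchanged and the direction reversed. \qed

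\subsection{Proof of Theorem \ref{thm:dim}}

We use parallel slabs which favor each species in turn. Let $\mu_1$ be smooth, positive and $10$-periodic, equal to $M$ on $[-2,2]$ and to $\gamma$ on $[3,7]$, and let $\mu_2=\mu_1(\cdot+5)$. The constants $M$ (large) and $\gamma$ (small) are chosen below, independently of $k$. By symmetry, it suffices to construct a subsolution as in the criterion inside the slab $|x_2|\le2$, where $\mu_1=M$ and $\mu_2=\gamma$.

Let $B(\tau)=2-\tau$ for $\tau\le1$ and $B(\tau)=e^{1-\tau}$ for $\tau\ge1$. Let $A$ solve $A''=AB$ on $[0,+\infty)$ with $A(0)=0$ and $A'(0)=1$. Since $\int_0^\infty\tau B<+\infty$, we have $1\le A'\le A_\infty$ for some constant $A_\infty$.

Let $z_0=C_0(|x|^{-N}-1)$, with $C_0$ so large that $\Delta z_0\ge1$ and $|\nabla z_0|\ge1$ for $0<|x|\le2$, and $z_0\le-1$ for $|x|=2$. Let $G$ be the maximum of $|\nabla z_0|$ on $\{1/2\le|x|\le2\}$, and let $\sigma=2G^2$. Take $\delta>0$ with $4\sigma A_\infty\delta\le1$ and $2\delta\le C_0(2^N-1)$. Put $z=\Xi(z_0)$, where $\Xi$ is smooth, $0\le\Xi'\le1$, $\Xi(\tau)=\tau$ for $\tau\le\delta$, and $\Xi$ is constant on $[2\delta,+\infty)$. Then $z$ is smooth on $\{|x|\le2\}$, $z\le2\delta$, $|\nabla z|\le G$, and $z=z_0$ on $\{z<\delta\}$.

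With $h=k^{-1/3}<\delta$, define
\[
v_1=\sigma hA(z^+/h)\le\tfrac12,\qquad v_2=hB(z/h)>0.
\]
Below, $A$, $A'$ and $B$ are evaluated at $z/h$. On $\{z>0\}$,
\begin{multline*}
\Delta v_1-\gamma|\nabla v_1|+Mv_1(1-v_1)-kv_1v_2\\
\ge\sigma\Big[A'(\Delta z-\gamma G)+h^{-1}AB\,(|\nabla z|^2-1)+\tfrac M2z\Big].
\end{multline*}
If $\gamma G\le1$, this is nonnegative on $\{0<z<\delta\}$. On $\{z\ge\delta\}$, $h^{-1}AB\to0$ uniformly as $k\to+\infty$. So the expression is nonnegative there too for large $k$, once $M\delta/2\ge A_\infty(\max|\Delta z|+1)+1$.

Next, the quantity $\Delta v_2+\gamma|\nabla v_2|+\gamma v_2-kv_1v_2$ is bounded above by
\[
\begin{cases}
-1+\gamma\,(G+2+\max|z|)&\text{on }\{z<h\},\\[2pt]
B\big[\max|\Delta z|+\gamma G+\gamma h+h^{-1}(G^2-\sigma)\big]&\text{on }\{z>h\}.
\end{cases}
\]
Both bounds are negative for $\gamma$ small and $k$ large.

Since $v_2\ge1$ on $\{|x|=2\}$, we can extend $(v_1,\min(v_2,1))$ by $E_2=(0,1)$ outside the ball. By the inequalities above, its translates moving with velocity $\pm\gamma e_1$ in the slab are subsolutions. They are uniformly $\prec E_1=(1,0)$, and $v_1(0)\ge\sigma\delta$. The criterion concludes the proof. \qed

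\end{document}
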